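\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\CE}{\mathbb{CE}_d}
\newcommand{\fS}{\mathbb{S}}
\newcommand{\fG}{\mathbb{G}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Ind}{\operatorname{Ind}(\Hilb)}
\newcommand{\Lan}{\mathrm{Lan}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\va}{\mathbf{1}}
\newcommand{\dn}{\frac{d-2}{2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Hilbert space completions of conformally flat disk algebras and limit sets of reflection groups}
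\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}\textbf{\large Abstract}\end{center}

We determine which operadic products of Moriwaki's conformally flat $d$-disk algebra, $d\geq3$, are bounded on Fock space. For a scalar field of any dimension $\Delta\geq\dn$, the product attached to a configuration of disks is bounded if and only if the group generated by the inversions in the boundary spheres has critical exponent at most $\Delta$. It follows that simple infinite-dimensional disk algebras in Hilbert spaces exist for every $d\geq3$. The free scalar field, on the other hand, has no Banach completion with continuous vacuum expectation value. We also compute left Kan extensions. Under Moriwaki's positivity assumptions, the value on the sphere is the subspace of weight zero. For the free scalar field on a closed connected conformally flat manifold, the space of continuous states has dimension one if the conformal Laplacian is invertible, and is zero otherwise.

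\tableofcontents

\begin{center}\textbf{\large Introduction}\end{center}

\emph{Conformally flat factorization homology} was introduced by Moriwaki \cite{Mo1} as a metric-dependent counterpart of the theory of Lurie and Ayala--Francis \cite{Lu,AF}. Its coefficients are algebras $V$ over the operad $\CE$ of conformal embeddings of disks into a disk. Its value on a manifold $M$ is a left Kan extension $\Lan_V(M)$, formed in the ind-category $\Ind$ of Hilbert spaces.

We start from two results of \cite{Mo1}. First, for $d\geq3$ the free scalar field gives a $\CE$-algebra in $\Ind$, and some of its products are unbounded on Fock space \cite[Theorems 2.33 and 2.40]{Mo1}. The proof exhibits a configuration that violates a necessary inequality. Second, if $V$ satisfies two positivity conditions (U), (D) and its subspace $V_0$ of weight zero is a line, then the conformally invariant functionals on $\Lan_V(S^d)$ form a line \cite[Theorem 3.22]{Mo1}.

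In this paper we sharpen both results. We give a necessary and sufficient condition for a product to be bounded (Theorem~\ref{thm_criterion}). We show that $\Hilb$-valued examples exist in all dimensions $d\geq 3$ (Theorem~\ref{thm_hilb}), but that no change of norm turns the free scalar field into one, as long as the vacuum expectation value stays continuous (Theorem~\ref{thm_norm}). We identify the object $\Lan_V(S^d)$ itself (Theorem~\ref{thm_sphere}), and we find the states of the free scalar field on all closed conformally flat manifolds (Theorem~\ref{thm_closed}).

\begin{center}{\bf 0.1. Bounded products and limit sets}\end{center}

Let $d\geq3$. The algebra of \cite{Mo1} is the first member of a family $V^\Delta$, $\Delta\geq\dn$, with two-point function $|x-y|^{-2\Delta}$. These are the generalized free scalar fields, whose correlation functions are axiomatized in \cite{Mo3}.

An element $\phi\in\CE(n)$, $n\geq2$, determines $n+1$ spheres: the unit sphere and the boundaries of the $n$ embedded disks. Let $\delta(\phi)$ be the critical exponent of the group generated by the inversions in these spheres. By Sullivan's theorem \cite{Su}, it is the Hausdorff dimension of the limit set. Our main result is
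\begin{equation}\label{intro_main}
\text{the product $\rho_\phi$ of $V^\Delta$ is bounded on Fock space}\iff\delta(\phi)\leq\Delta .
\end{equation}
This includes the critical case $\delta(\phi)=\Delta$ and disks tangent to the unit sphere. Put $\delta_d=\sup_\phi\delta(\phi)$. Then $\frac d2<\delta_d\leq d$, and
\[
\text{the Fock completion of $V^\Delta$ is a $\CE$-algebra in $\Hilb$}\iff\Delta\geq\delta_d .
\]
Thus the obstruction found in \cite{Mo1} comes from the small scaling dimension of the field, and is not forced by $d\geq3$.

The proof rests on one observation. The product $\rho_\phi$ is a Gaussian operator, and its matrix is the transfer operator of the reflection group, acting on a Hilbert space where it is self-adjoint. The analysis of Gaussian operators is due to Neretin and Olshanski \cite{Ne1,Ne2,Ol}, and the use of transfer operators to find dimensions of limit sets goes back to Bowen \cite{Bo}. The closest earlier work on the threshold is by Dong, Maguire, Maloney and Maxfield \cite{DMMM}, following \cite{BKZ}. They found that a scalar field on a hyperbolic handlebody is unstable when $\Delta$ is below the dimension of the limit set, and related this to the divergence of higher genus partition functions. They treat $d=2$ and point out the extension to higher $d$. Their result is the physical counterpart of the Hilbert--Schmidt statement in Theorem~\ref{thm_criterion}\,(2). The operator norm criterion \eqref{intro_main} is different: bounded products need not be compact.

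\begin{center}{\bf 0.2. Completions with respect to other norms}\end{center}

One may try to repair an unbounded product by changing the norm. We ask for a norm on $V^\Delta$ in which the vacuum expectation value is continuous and every product is a continuous multilinear map. We prove that no such norm exists for $\Delta<\frac d2$, a range which contains the free scalar field. Such a norm does exist for $\Delta>\frac d2$.

We leave three points open, none of which concerns the free scalar field: the endpoint $\Delta=\frac d2$, the existence of non-Fock Hilbert norms for $\frac d2\leq\Delta<\delta_d$, and the numerical value of $\delta_d$.

\begin{center}{\bf 0.3. Left Kan extensions}\end{center}

For every $d\geq2$ and every $V$ satisfying (U) and (D), we prove
\[
\Lan_V(S^d)\cong V_0\qquad\text{in }\Ind .
\]
In particular, conformal invariance of a continuous state on the sphere is automatic. The argument is of Liouville type, as for conformal blocks on the Riemann sphere, but it needs no holomorphic structure on $S^d$.

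For the free scalar field on a closed connected conformally flat manifold $M$ with conformal Laplacian $L_M$, we prove
\[
\dim\Hom_{\Ind}(\Lan_V(M),\C)=\begin{cases}1&\ker L_M=0,\\0&\ker L_M\neq0.\end{cases}
\]
Green functions enter here as they do for the factorization algebras of \cite{CG,Mo2}. The formula shows that the invariant distinguishes conformal structures on one and the same smooth manifold (Corollary~\ref{cor_jump}).

\medskip
Section 1 constructs the algebras $V^\Delta$. Section 2 proves the results on boundedness. Section 3 treats left Kan extensions; apart from its last corollary, it does not use Section 2.

\begin{center}\textbf{\large Notations}\end{center}

\begin{itemize}
\item $\bD$ is the open unit disk in $\R^d$, and $J(x)=x/|x|^2$.
\item $T_a(x)=x+a$, $r^D(x)=rx$ and $K(c)=JT_{-c}J$.
\item $\Omega_g$ is the conformal factor of $g$, and $G=\SO^+(d+1,1)$.
\item $\fG$, $\fS$, $\fS^\circ$ consist of the $g\in G$ with $g\bD=\bD$, $g\bD\subset\bD$, $g\overline\bD\subset\bD$, respectively.
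\item $\tilde\fS$ is the monoid of M\"obius maps of either orientation with $s\bD\subset\bD$, and $s^\#=Js^{-1}J$.
\item $(\,,)$ is a real inner product or its complex bilinear extension. The Hermitian product $\langle\,,\rangle$ is linear in the second variable.
\end{itemize}

\section{Disk algebras of generalized free fields}

Section 1.1 fixes the framework. In Sections 1.2 and 1.3 we extend the construction of \cite[Section 2]{Mo1} to all $\Delta\geq\dn$, in a form that exhibits the transfer operator.

\subsection{The operad and its algebras}

For $d\geq3$, the set $\CE(n)$ consists of the tuples $\phi=(g_1,\dots,g_n)\in\fS^n$ for which the closed balls $g_i\overline\bD$ are pairwise disjoint. They may touch $\partial\bD$. For $d=2$, all univalent maps defined near $\overline\bD$ are allowed as well. We use two facts on M\"obius maps \cite[Section 1.2]{Mo1}:
\begin{gather}
|gx-gy|^2=\Omega_g(x)\Omega_g(y)|x-y|^2,\label{eq_dist}\\
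s\in\fS^\circ\ \Longrightarrow\ s=h_1r^Dh_2\quad\text{with }h_1,h_2\in\fG,\ 0<r<1.\label{eq_polar}
\end{gather}

A \emph{Hilbert space filtration} of a $\CE$-algebra $(V,\rho)$ with vacuum $\va$ is an exhaustion by isometrically nested separable Hilbert spaces $H^k$, each stable under $\CE(1)$, such that the products are bounded maps $H^{k_1}\hat\otimes\cdots\hat\otimes H^{k_n}\to H^K$ for some $K=K(k_1,\dots,k_n)$. The conditions of \cite[Definition 1.31]{Mo1} are as follows.
\begin{itemize}
\item[(U)] The group $\fG$ acts on each $H^k$ by a strongly continuous unitary representation.
\item[(D)] The $\rho(r^D)$, $0<r<1$, form a strongly continuous semigroup of self-adjoint contractions on each $H^k$. For each $r$, their Hilbert--Schmidt norms are bounded in $k$.
\end{itemize}
Under (D), each $H^k$ is an orthogonal sum of finite-dimensional spaces $H^k_\mu$ on which $\rho(r^D)=r^\mu$, and the \emph{weights} $\mu\geq0$ form a discrete set. The space $V_0=\bigcup_kH^k_0$ is finite-dimensional \cite[Proposition 1.32]{Mo1}.

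\subsection{Reproducing kernels and the monoid action}

Until the end of Section 2, let $d\geq3$ and $\Delta\geq\dn$. For $x,y\in\bD$ put
\begin{equation}\label{eq_kernel}
k(x,y)=\bigl(1-2(x,y)+|x|^2|y|^2\bigr)^{-\Delta}=\Omega_J(y)^\Delta|x-Jy|^{-2\Delta}.
\end{equation}
This kernel is known to be positive definite (see \cite{NO}). To see it, expand $k=\sum_Nk_N$ with $k_N=|x|^N|y|^NC_N^\Delta\bigl(\frac{(x,y)}{|x||y|}\bigr)$. The Gegenbauer polynomial $C_N^\Delta$ is a nonnegative combination of the $C_{N-2j}^{(d-2)/2}$ \cite[Section 7.1]{AAR}. So $k_N$ is positive definite by \cite[Lemma 2.15]{Mo1}.

Let $\Hf$ be the real Hilbert space of functions on $\bD$ with reproducing kernel $k$, and let $E_x=k(x,\cdot)$. It is the orthogonal sum of the spaces $\Hf_N$ with kernels $k_N$, and $\Hf_N$ consists of homogeneous polynomials of degree $N$. For $\Delta=\dn$, it is the space of harmonic functions used in \cite{Mo1}.

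\begin{lem}\label{lem_monoid}
The formula $\rho(s)E_x=\Omega_s(x)^\Delta E_{sx}$ defines a representation of $\tilde\fS$ on $\Hf$ by contractions, with $\rho(s)^*=\rho(s^\#)$. Its restriction to $\fG$ is orthogonal and strongly continuous. If $s\overline\bD\subset\bD$, then $\rho(s)$ is injective and of trace class.
\end{lem}

\begin{proof}
A map preserving $\bD$ commutes with $J$, so it acts isometrically by \eqref{eq_dist} and \eqref{eq_kernel}. Strong continuity can be checked on the $E_x$. The operator $\rho(r^D)$ equals $r^{\Delta+N}$ on $\Hf_N$, so it is an injective trace class contraction. By \eqref{eq_polar}, the same is true of $\rho(s)$ when $s\overline\bD\subset\bD$; compose with a reflection if $s$ reverses orientation. For general $s$, apply the contraction inequality for $sr^D$ to a finite combination of the $E_x$ and let $r\to1$. Finally,
\[
(E_x,\rho(s)E_y)=\Omega_{Js}(y)^\Delta|x-Jsy|^{-2\Delta},
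\]
and by \eqref{eq_dist} this equals $(\rho(s^\#)E_x,E_y)$.
\end{proof}

Let $\phi=(g_1,\dots,g_n)\in\CE(n)$ and put $g_0=J$. The balls $B_i=g_i\bD\subset S^d$, $0\leq i\leq n$, are pairwise disjoint. Hence, for $i\neq j$,
\[
s_{ij}=Jg_i^{-1}g_j\in\tilde\fS,\qquad s_{ij}^\#=s_{ji},\qquad s_{0j}=g_j .
\]
Let $S_\phi$ be the self-adjoint operator on $\Hf^{n+1}$ with zero diagonal and with entries $\rho(s_{ij})$ off the diagonal. We write it as
\[
S_\phi=\begin{pmatrix}0&P_\phi\\P_\phi^*&C_\phi\end{pmatrix}\ \text{ on }\Hf\oplus\Hf^n,\qquad P_\phi(v_1,\dots,v_n)=\sum_i\rho(g_i)v_i .
\]
By Lemma~\ref{lem_monoid}, $C_\phi$ is of trace class. For distinct $i,j\geq1$, \eqref{eq_dist} gives
\begin{equation}\label{eq_wick}
(E_x,\rho(s_{ij})E_y)=\Omega_{g_i}(x)^\Delta\Omega_{g_j}(y)^\Delta|g_ix-g_jy|^{-2\Delta}.
\end{equation}
So for $\Delta=\dn$, the entries of $C_\phi$ are the contractions of \cite[Theorem 2.30]{Mo1}.

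\subsection{Construction of the algebras}

For a real Hilbert space $H$, let $\Sym H$ be the algebraic direct sum of the Hilbert spaces $\Sym^pH_\C$, and let $\F(H)$ be its completion. The coherent vectors $e(v)=\sum_pv^{\otimes p}/\sqrt{p!}$ satisfy $\langle e(v),e(w)\rangle=e^{(\bar v,w)}$. For an operator $P$, let $\F(P)=\bigoplus_pP^{\otimes p}$.

Let $P:H_1\to H_2$ be bounded, and let $C$ be a self-adjoint Hilbert--Schmidt operator on $H_1$. Let $\partial_C$ act on degree $p$ as $\sqrt{p(p-1)}$ times the contraction of two factors with $C$. Put $W(P,C)=\F(P)\exp(\frac12\partial_C)$. This map $\Sym H_1\to\Sym H_2$ does not raise the degree and is bounded in each degree. It is characterized by the identity of power series in $v$
\begin{equation}\label{eq_gauss}
W(P,C)e(v)=e^{(v,Cv)/2}e(Pv).
\end{equation}

We identify $\F(\Hf)^{\hat\otimes n}$ with $\F(\Hf^n)$ by $\bigotimes_ie(v_i)\mapsto e(v_1,\dots,v_n)$, and define
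\[
V^\Delta=\Sym\Hf,\qquad\rho_\phi=W(P_\phi,C_\phi).
\]
For $\Delta=\dn$, this is the complexification of the algebra $(\Sym\Hf,\rho^\Psi)$ of \cite{Mo1}, by the power series computation in the proof of \cite[Lemma 2.37]{Mo1}.

\begin{prop}\label{prop_algebra}
$V^\Delta$ is a $\CE$-algebra with Hilbert space filtration $H^k=\bigoplus_{p\leq k}\Sym^p\Hf_\C$. It satisfies (U) and (D), and its weight zero space is $\C\va$. For $\phi\in\CE(2)$, the pairing $\langle\va,\rho_\phi(a,b)\rangle$ is nondegenerate.
\end{prop}

\begin{proof}
Let $\psi=\phi\circ(\phi_1,\dots,\phi_n)$ and $P'=\bigoplus_iP_{\phi_i}$. We have $J(g_if)^{-1}g_jf'=f^\#s_{ij}f'$ for $i\neq j$, and $J(g_if)^{-1}g_if'=Jf^{-1}f'$. Therefore
\begin{equation}\label{eq_comp}
P_\psi=P_\phi P',\qquad C_\psi=P'^*C_\phi P'+\bigoplus_iC_{\phi_i}.
\end{equation}
By \eqref{eq_gauss}, this is the operadic composition law. The unit and symmetry axioms are clear. Conditions (U) and (D) follow from Lemma~\ref{lem_monoid} and
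\[
\operatorname{tr}\F(\rho(r^D))=\prod_N(1-r^{\Delta+N})^{-\dim\Hf_N}<\infty .
\]
The pairing equals $\langle\bar a,\F(\rho(s_{12}))b\rangle$. The operator $\F(\rho(s_{12}))$ and its adjoint are injective.
\end{proof}

\section{Boundedness of the operadic products}

Section 2.1 reduces boundedness to a bound on $\|S_\phi\|$, and Section 2.2 computes this norm. The criterion and its consequences are in Section 2.3. Section 2.4 treats arbitrary norms.

\subsection{Gaussian operators}

The following lemma belongs to the theory of Neretin and Olshanski \cite{Ne1,Ne2,Ol}. We include a proof because we need the boundary case $\|S\|=1$.

We identify $\xi\in\F(H)$ with the entire function $z\mapsto\langle e(\bar z),\xi\rangle$. For a complex symmetric Hilbert--Schmidt operator $X$, the function $\mathcal E_X(z)=e^{(z,Xz)/2}$ lies in $\F(H)$ if and only if $\|X\|<1$. For two such operators, $|\langle\mathcal E_X,\mathcal E_Y\rangle|=|\det(1-\bar XY)|^{-1/2}$ \cite[Chapter VI]{Ne2}.

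\begin{lem}\label{lem_gauss}
Let $C$ be of trace class, $W=W(P,C)$ and $S=\left(\begin{smallmatrix}0&P\\P^*&C\end{smallmatrix}\right)$.
\begin{enumerate}
\item If $W$ is bounded, then $\|S\|\leq1$.
\item If $S$ is Hilbert--Schmidt, then $W$ is Hilbert--Schmidt if and only if $\|S\|<1$. In that case $\|W\|_2^2=\det(1-S^2)^{-1/2}$.
\item If $\|S\|\leq1$ and $\|C\|<1$, then $\|W\|\leq\det(1-|C|)^{-1/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking Schur complements in $1\mp S$ shows that
\begin{equation}\label{eq_schur}
\|S\|\leq1\iff P^*P+C\leq1\ \text{ and }\ P^*P-C\leq1 .
\end{equation}

(1) If $W$ is bounded, then \eqref{eq_gauss} holds in $\F(H_2)$. Hence the exponential of $\mathrm{Re}(v,Cv)+\|Pv\|^2-\|v\|^2$ is bounded, and this quadratic form is nonpositive. Real and purely imaginary $v$ give the two inequalities in \eqref{eq_schur}.

(2) The kernel $\langle e(\bar w),We(v)\rangle$ equals $\mathcal E_S(w,v)$, and $\|W\|_2$ is the Fock norm of this kernel.

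(3) Let $\Pi$ be a projection of finite rank and $0<t<1$. Then
\[
W\F(t\Pi)=W(tP\Pi,t^2\Pi C\Pi).
\]
These operators tend to $W$ pointwise on $\Sym H_1$ as $t\to1$ and $\Pi\to1$. The singular values of $t^2\Pi C\Pi$ do not exceed those of $C$, and the inequalities in \eqref{eq_schur} become strict. So we may assume that $H_1,H_2$ are finite-dimensional and $\|S\|<1$. Then $W$ is Hilbert--Schmidt.

Put $A=WW^*$ and $\theta=\det(1-|C|)^{-1/2}$. Kernels compose by absolutely convergent Gaussian integrals. So the kernel of $A^m$ is $c_m\exp q_m$, where $q_m$ is a quadratic form and $c_m=\langle\va,A^m\va\rangle>0$. In particular $A^m\va=c_m\mathcal E_X$ for some $X$.

Since $(W^*\xi)(v)=e^{(v,Cv)/2}\xi(Pv)$, we have $W^*\va=\mathcal E_C$ and $W^*\mathcal E_X=\mathcal E_Y$ with $Y=C+P^*XP$. As $\mathcal E_Y$ lies in the Fock space, $\|Y\|<1$. H\"older's inequality gives $|\operatorname{tr}(CY)^l|\leq\operatorname{tr}|C|^l$. Therefore
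\[
\frac{c_{m+1}}{c_m}=\langle\mathcal E_C,\mathcal E_Y\rangle=|\det(1-CY)|^{-1/2}\leq\exp\Bigl(\sum_{l\geq1}\frac{\operatorname{tr}|C|^l}{2l}\Bigr)=\theta .
\]

The function $e^{-\|v\|^2}\langle e(v),A^me(v)\rangle$ is bounded, and it is $c_m$ times the exponential of a real quadratic form in $v$. So it is at most $c_m\leq\theta^m$. Hence every $e(v)$ lies in the spectral subspace of $A$ for $[0,\theta]$. These vectors are total, so $\|A\|\leq\theta$.
\end{proof}

\subsection{The transfer operator of the reflection group}

Fix $\phi\in\CE(n)$ with $n\geq2$. The inversions $\sigma_i=g_iJg_i^{-1}$, $0\leq i\leq n$, extend to reflections in disjoint hyperplanes of $\mathbb H^{d+1}$. They generate a discrete group $\Gamma_\phi$, which is the free product of $n+1$ groups of order two. Let $\ell(\gamma)$ be the length of the reduced word of $\gamma$.

Choose $o\in\mathbb H^{d+1}$ and put $\|g\|=\exp\dist(o,go)$. This is submultiplicative, and a change of $o$ alters it by a bounded factor. Define
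\[
a_m(t)=\sum_{\ell(\gamma)=m}\|\gamma\|^{-t},\qquad\lambda_\phi(t)=\limsup_{m\to\infty}a_m(t)^{1/m}.
\]
The \emph{critical exponent} $\delta(\phi)$ is the infimum of the $t$ with $\sum_ma_m(t)<\infty$.

\begin{lem}\label{lem_distortion}
For fixed $x,y\in\bD$, we have $(E_x,\rho(s)E_y)\asymp\Omega_s(y)^\Delta\asymp\|s\|^{-\Delta}$, uniformly in $s\in\tilde\fS$.
\end{lem}

\begin{proof}
The first comparison holds because $4^{-\Delta}\leq k(x,\cdot)\leq(1-|x|)^{-2\Delta}$.

For the second, take $o=(0,1)$ in the upper half-space. Then $so=(z,t)$ lies in the closed unit half-ball. So $\cosh\dist(o,so)=(1+|z|^2+t^2)/2t$ lies between $1/2t$ and $1/t$, and $\|s\|^{-1}\asymp t$. If $s$ is affine, then $\Omega_s(y)=t$. Otherwise its pole $q$ satisfies $|q|\geq1$, and
\[
\frac{\Omega_s(y)}t=\frac{1+|q|^2}{|y-q|^2}\in\Bigl[\frac12,\frac2{(1-|y|)^2}\Bigr].\qedhere
\]
\end{proof}

\begin{prop}\label{prop_norm}
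$\|S_\phi\|=\lambda_\phi(\Delta)$.
\end{prop}

\begin{proof}
Products of the $s_{ij}$ telescope. For $m\geq1$,
\[
(S_\phi^{m+1})_{ij}=\sum_\gamma\rho(Jg_i^{-1}\gamma g_j),
\]
where $\gamma$ runs over the reduced words of length $m$ that neither begin with $\sigma_i$ nor end with $\sigma_j$. Every word of length $m$ occurs for some pair $(i,j)$. By Lemma~\ref{lem_distortion}, the numbers $(E_x,(S_\phi^{m+1})_{ij}E_y)$ are positive and their sum over $i,j$ is comparable to $a_m(\Delta)$.

For a self-adjoint operator $S$ and a total family of vectors, $\|S\|$ is the supremum of $\limsup_m|(u,S^mu')|^{1/m}$ over $u,u'$ in the family. Apply this to the vectors $E_x$ placed in one summand of $\Hf^{n+1}$.
\end{proof}

The next proposition needs some care, since tangent spheres produce parabolic elements.

\begin{prop}\label{prop_pressure}
We have $\lambda_\phi(\Delta)\leq1$ if and only if $\delta(\phi)\leq\Delta$. If all $g_i\in\fS^\circ$ $(1\leq i\leq n)$, then also $\lambda_\phi(\Delta)<1$ if and only if $\delta(\phi)<\Delta$.
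\end{prop}

\begin{proof}
Take $o$ outside the closed half-spaces over the $B_i$. Since $\|\gamma\|\leq A^{\ell(\gamma)}$ with $A=\max_i\|\sigma_i\|$,
\begin{equation}\label{eq_lip}
\lambda_\phi(t)\leq A^\epsilon\lambda_\phi(t+\epsilon)\qquad(\epsilon>0).
\end{equation}
If $\delta(\phi)\leq\Delta$, then $\lambda_\phi(\Delta+\epsilon)\leq1$ for all $\epsilon>0$. Hence $\lambda_\phi(\Delta)\leq1$.

Now let $\delta(\phi)>\Delta$. Suppose that a reduced word $w$ ends with $\sigma_2$ and a reduced word $u$ begins with $\sigma_1$. Then $w^{-1}o$ and $uo$ lie in the half-spaces over $B_2$ and $B_1$. These have disjoint closures in $\overline{\mathbb H^{d+1}}$, so the Gromov product of the two points is bounded. That is,
\[
\|wu\|\geq c\|w\|\|u\|
\]
for a constant $0<c\leq1$. Let $U$ be the finite set $\{u\in\Gamma_\phi:\|u\|\leq2/c\}$.

Let $\mathcal W_l$ be the set of reduced words $w$ that begin with $\sigma_1$, end with $\sigma_2$ and satisfy $2^l\leq\|w\|<2^{l+1}$. Any reduced word can be given this beginning and ending by adding at most two letters. So the sums $\sum_{w\in\mathcal W_l}\|w\|^{-\Delta}$ are unbounded in $l$, for otherwise $\delta(\phi)\leq\Delta$. Choose $l$ for which the sum exceeds $|U|$. Selecting words greedily in order of increasing norm, we find $Z\subset\mathcal W_l$ with
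\[
w^{-1}w'\notin U\ \text{ for distinct }w,w'\in Z,\qquad\theta:=\sum_{w\in Z}\|w\|^{-\Delta}>1 .
\]

Concatenations of words of $Z$ are reduced, and distinct sequences of $p$ words give distinct elements. Indeed, if two such sequences gave the same element, then at their first difference we would have $w'=wu$ with $w,w'\in Z$ and $u$ beginning with $\sigma_1$. This forces $u\in U$, which is excluded.

Let $L$ be the largest length of a word in $Z$. Submultiplicativity gives $\sum_{m\leq pL}a_m(\Delta)\geq\theta^p$ for all $p$. Hence $\lambda_\phi(\Delta)\geq\theta^{1/L}>1$.

For the second statement, $\lambda_\phi(\Delta)<1$ implies $\delta(\phi)<\Delta$ by \eqref{eq_lip}. Conversely, if all $g_i\in\fS^\circ$, the hyperplanes are at mutual distance at least some $\eta>0$. The geodesic from $o$ to $\gamma o$ crosses $\ell(\gamma)$ translates of them, so $\|\gamma\|\geq e^{\eta(\ell(\gamma)-1)}$. For $\delta(\phi)<t<\Delta$ we get $\lambda_\phi(\Delta)\leq e^{-\eta(\Delta-t)}\lambda_\phi(t)<1$.
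\end{proof}

\begin{lem}\label{lem_strict}
If $\|S_\phi\|\leq1$, then $\|C_\phi\|<1$.
\end{lem}

\begin{proof}
Write $P=P_\phi$ and $C=C_\phi$. The operator $C$ is a compact self-adjoint contraction, so $C^{2m}$ tends to the projection $\Pi$ onto its eigenspaces for $\pm1$. We must show that $\Pi=0$.

By \eqref{eq_schur}, $P\Pi=0$. So $u=P^*E_0$ satisfies $C^{2m}u\to0$. The components of $u$ are the functions $\Omega_{g_i}^\Delta$, which have a positive lower bound on $\bD$. On tuples of functions, $C$ acts by
\[
(Cf)_i(x)=\sum_{j\neq i}\Omega_{s_{ji}}(x)^\Delta f_j(s_{ji}x),
\]
so it preserves pointwise inequalities. If $f\in\Hf^n$ has bounded components, then $|f|\leq cu$ for some $c$, and hence $C^{2m}f\to0$ pointwise. Thus $\Pi f=0$. Such $f$ are dense, because each $E_x$ is bounded.
\end{proof}

\subsection{The criterion and Hilbert-valued algebras}

\begin{thm}\label{thm_criterion}
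Let $d\geq3$, $\Delta\geq\dn$, $n\geq2$ and $\phi=(g_1,\dots,g_n)\in\CE(n)$.
\begin{enumerate}
\item The product $\rho_\phi$ of $V^\Delta$ extends to a bounded operator $\F(\Hf)^{\hat\otimes n}\to\F(\Hf)$ if and only if $\delta(\phi)\leq\Delta$. In that case $\|\rho_\phi\|\leq\det(1-|C_\phi|)^{-1/4}$.
\item It extends to a Hilbert--Schmidt operator if and only if $\delta(\phi)<\Delta$ and no $g_i\overline\bD$ touches $\partial\bD$. In that case $\|\rho_\phi\|_2^2=\det(1-S_\phi^2)^{-1/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemmas~\ref{lem_gauss} and \ref{lem_strict}, $\rho_\phi$ is bounded if and only if $\|S_\phi\|\leq1$, and the stated bound then holds. By Propositions~\ref{prop_norm} and \ref{prop_pressure}, this condition is equivalent to $\delta(\phi)\leq\Delta$.

(2) If there is no tangency, then $S_\phi$ is of trace class. Apply Lemma~\ref{lem_gauss}\,(2) and the same two propositions.

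Suppose instead that $|p|=|g_ip|=1$ for some $p$ and $i$, and let $x\to p$ radially. Then $E_x/\|E_x\|$ tends weakly to $0$, while
\[
\frac{\|\rho(g_i)E_x\|}{\|E_x\|}=\Bigl(\frac{\Omega_{g_i}(x)(1-|x|^2)}{1-|g_ix|^2}\Bigr)^\Delta\longrightarrow1 .
\]
So $\rho(g_i)$ is not compact. It is a restriction of $\rho_\phi$, so $\rho_\phi$ is not compact either.
\end{proof}

\begin{cor}
For the free scalar field, all products of arity $n\leq d/2$ are bounded. In particular, $d=3$ is the only dimension with an unbounded binary product.
\end{cor}

\begin{proof}
Products of arity at most one are contractions, so let $n\geq2$. The normal vectors of the $n+1$ hyperplanes span a subspace of $\R^{d+1,1}$ of dimension at most $n+1$. It is Lorentzian, because $\overline{B_1}\cap\overline{B_2}=\emptyset$. So $\Gamma_\phi$ preserves a totally geodesic $\mathbb H^l$ with $l\leq n$, and $\delta(\phi)\leq n-1\leq\dn$. An unbounded binary product for $d=3$ is given in \cite[Remark 2.41]{Mo1}.
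\end{proof}

Let $\delta_d$ be the supremum of $\delta(\phi)$ over all $n\geq2$ and $\phi\in\CE(n)$.

\begin{thm}\label{thm_hilb}
Let $d\geq3$. The products of $V^\Delta$ make $\F(\Hf)$ a $\CE$-algebra in $\Hilb$ if and only if $\Delta\geq\delta_d$. This algebra is then simple and satisfies (U) and (D). Moreover, $\frac d2<\delta_d\leq d$.
\end{thm}

\begin{proof}
The equivalence follows from Theorem~\ref{thm_criterion}, since the operad axioms extend by continuity. The proof of Proposition~\ref{prop_algebra} gives (U), (D) and the nondegeneracy of the pairing on $\F(\Hf)$. So a nonzero closed ideal contains a vector that is not orthogonal to $\va$. By \cite[Proposition 1.35]{Mo1}, such an ideal is the whole algebra.

Every discrete group acting on $\mathbb H^{d+1}$ has critical exponent at most $d$. For the lower bound, take $\Delta=\frac d2$ and use the configuration of \cite[Lemma 2.36]{Mo1}: $L^d$ small balls of radius $r$, centred on a cubic grid of spacing $4r$. Testing $C_\phi$ on $(E_0,\dots,E_0)$ gives
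\[
\|S_\phi\|\geq L^{-d}\sum_{\substack{\mathbf m,\mathbf m'\in\{1,\dots,L\}^d\\\mathbf m\neq\mathbf m'}}(4|\mathbf m-\mathbf m'|)^{-d}\asymp\log L .
\]
For large $L$ this exceeds $1$, so $\delta(\phi)>\frac d2$.
\end{proof}

\begin{rem}
Bounding $\delta_d$ is a classical problem on Kleinian groups. Phillips and Sarnak \cite{PS} proved that $\delta_d<d$ for $d\geq3$, and Doyle \cite{Do} proved the analogous statement for $d=2$. We do not use these results.
\end{rem}

\subsection{Completions with respect to other norms}

Call a norm on $V^\Delta$ \emph{admissible} if the functional $\langle\va,\cdot\rangle$ and all the multilinear maps $\rho_\phi$ are continuous for it. Any Hilbert or Banach completion of the algebra with continuous vacuum expectation value gives an admissible norm.

\begin{lem}\label{lem_uniform}
If $\nu=2\Delta-d>0$, then $\|S_\phi\|\leq M:=9^\Delta d/\nu$ for all $n\geq2$ and $\phi\in\CE(n)$.
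\end{lem}

\begin{proof}
Conjugate $\Gamma_\phi$ so that all the $B_j$ are bounded balls in $\R^d$, with centres $b_j$ and radii $r_j$. This does not change $\lambda_\phi$. On each $B_j$ put $f(x)=\dist(x,\partial B_j)^{-\nu}$.

Let $x\in B_i$ and $j\neq i$. Put $\eta=|x-b_j|-r_j$ and $\epsilon=\min(\eta,r_j)$. The ball $B_j$ contains a ball of radius $\epsilon$ that lies within distance $3\eta$ of $x$. Hence
\[
\Omega_{\sigma_j}(x)^\Delta f(\sigma_jx)=\Bigl(\frac{r_j}{r_j+\eta}\Bigr)^d\eta^{-\nu}\leq\epsilon^d\eta^{-2\Delta}\leq\frac{9^\Delta}{\mathrm{vol}(\bD)}\int_{B_j}\frac{dy}{|x-y|^{2\Delta}} .
\]
The balls $B_j$, $j\neq i$, are disjoint and lie in $\{|y-x|\geq\dist(x,\partial B_i)\}$. Summing over $j$ gives
\[
\sum_{j\neq i}\Omega_{\sigma_j}(x)^\Delta f(\sigma_jx)\leq Mf(x).
\]
Iterate this inequality, and use that $f$ has a positive lower bound. The sum of $\Omega_\gamma(x)^\Delta$ over the words of length $m$ not ending in $\sigma_i$ is then $O(M^m)$. Each such word maps $B_i$ into some $B_j$, so $\Omega_\gamma(x)\asymp\|\gamma\|^{-1}$ by Lemma~\ref{lem_distortion}. Thus $\lambda_\phi(\Delta)\leq M$, and Proposition~\ref{prop_norm} applies.
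\end{proof}

\begin{thm}\label{thm_norm}
Let $d\geq3$ and $\Delta\geq\dn$.
\begin{enumerate}
\item If $\Delta<\frac d2$, then $V^\Delta$ has no admissible norm. In particular, the free scalar field has none.
\item If $\Delta>\frac d2$, then $V^\Delta$ has an admissible norm.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The disk contains $n$ disjoint closed balls of a common radius $r\asymp n^{-1/d}$. Fix an even $n$ so large that $nr^{2\Delta}>1$, and let $\phi=(T_{x_1}r^D,\dots,T_{x_n}r^D)$ be this configuration. Define $u_0=E_0\in V^\Delta$ and $u_{l+1}=\rho_\phi(u_l,\dots,u_l)$.

Suppose that $p$ is an admissible norm. Let $A\geq1$ bound both $\langle\va,\cdot\rangle$ and $\rho_\phi$. Then $Ap(u_{l+1})\leq(Ap(u_l))^n$. With $N=n^l$, this gives
\[
|\langle\va,u_l\rangle|\leq(Ap(E_0))^N .
\]

On the other hand, $u_l$ is the product of $N$ copies of $E_0$, placed in balls of radius $r^l$ with centres $y_1,\dots,y_N\in\bD$. By \eqref{eq_wick} and \eqref{eq_gauss}, $\langle\va,u_l\rangle$ is the sum, over all perfect matchings of $\{1,\dots,N\}$, of $\prod_{\{a,b\}}r^{2l\Delta}|y_a-y_b|^{-2\Delta}$. There are $(N-1)!!\geq(N/2)!\geq(N/2e)^{N/2}$ matchings. Hence
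\[
\langle\va,u_l\rangle\geq\Bigl(\frac{(nr^{2\Delta})^l}{2e\,4^\Delta}\Bigr)^{N/2}.
\]
The two bounds contradict each other for large $l$.

(2) By Lemma~\ref{lem_uniform}, $\|P_\phi\|,\|C_\phi\|\leq M$ for all $\phi$. Put $w(\phi)=\exp\operatorname{tr}|C_\phi|$. By \eqref{eq_comp},
\begin{equation}\label{eq_cost}
w(\phi\circ(\phi_1,\dots,\phi_n))\leq w(\phi)^{M^2}\prod_iw(\phi_i).
\end{equation}
Let $\|a\|_0=\|\F(\sqrt{2M})a\|$. The functional $\langle\va,\rho_\phi(\cdot)\rangle$ is the pairing with $\mathcal E_{C_\phi}$. Also
\[
\|\mathcal E_{C_\phi/2M}\|=\det\bigl(1-(C_\phi/2M)^2\bigr)^{-1/4}\leq w(\phi).
\]
Hence $|\langle\va,\rho_\phi(a_1,\dots,a_n)\rangle|\leq w(\phi)\prod_i\|a_i\|_0$. Define
\[
p(a)=\inf\sum_\alpha w(\phi_\alpha)\prod_i\|a_{\alpha,i}\|_0,
\]
where the infimum is over all finite decompositions $a=\sum_\alpha\rho_{\phi_\alpha}(a_{\alpha,1},a_{\alpha,2},\dots)$.

This is a seminorm with $|\langle\va,a\rangle|\leq p(a)\leq\|a\|_0$. By \eqref{eq_cost},
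\[
p(\rho_\phi(a_1,\dots,a_n))\leq w(\phi)^{M^2}\prod_ip(a_i).
\]
If $p(a)=0$, then $a$ pairs to zero with every vector in the pairing of Proposition~\ref{prop_algebra}. So $a=0$, and $p$ is a norm.
\end{proof}

\section{Left Kan extensions}

Recall that $\Lan_V(M)$ is the colimit of $V^{\otimes n}$ over all conformal embeddings $f$ of $n\geq0$ disjoint closed disks into $M$ \cite[Proposition 1.12]{Mo1}. The canonical maps $\kappa_f:V^{\otimes n}\to\Lan_V(M)$ satisfy $\kappa_{f\circ\phi}=\kappa_f\circ\rho_\phi$. A morphism $\Lan_V(M)\to\C$ is the same as a \emph{continuous state}: a symmetric family of functionals $\chi_f$, bounded on the filtration, with $\chi_{f\circ\phi}=\chi_f\circ\rho_\phi$ \cite[Proposition 3.7]{Mo1}.

In Sections 3.1 and 3.2, $d\geq2$ and $V=\bigcup_kH^k$ is any $\CE$-algebra satisfying (U) and (D). Section 3.3 returns to the free scalar field.

\subsection{Lowest weight vectors}

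Fix $H=H^k$. By \eqref{eq_polar}, for $s\in\fS^\circ$ the operator $\rho(s)$ is an injective contraction of $H$, with $\rho(s)^*=\rho(s^\#)$ and $s^\#\in\fS^\circ$. Such representations were studied by L\"uscher and Mack \cite{LM}. We need only the following elementary facts.

Let $\mathcal L\neq0$ be a closed subspace of $H$ stable under $\fS^\circ$. Let $\mu$ be its lowest weight and $\mathcal L_\mu$ the corresponding weight space. Rotations $Q$ preserve $\mathcal L_\mu$, since $\rho(Q)=r^{-\mu}\rho(Qr^D)$ on it. For $v\in\mathcal L_\mu$ and $x\in\bD$ put
\[
v(x)=r^{-\mu}\rho(T_xr^D)v .
\]
This does not depend on the small number $r>0$.

\begin{lem}\label{lem_lowest}
Let $v\in\mathcal L_\mu$, and let $e\in\R^d$ be a unit vector.
\begin{enumerate}
\item If $s\in\fS^\circ$ has derivative $\lambda Q$ at $0$, with $\lambda>0$ and $Q\in\SO(d)$, then $\rho(s)v=\lambda^\mu\,(\rho(Q)v)(s(0))$.
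\item $\langle v(xe),v(ye)\rangle=(1-xy)^{-2\mu}\|v\|^2$ for $x,y\in(-1,1)$.
\item For $\xi\in H$, the function $x\mapsto\langle\xi,v(xe)\rangle$ extends holomorphically to $\{x\in\C:|x|<1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $c\in\R^d$ put $A(c)v=r^{-\mu}\rho(K(c)r^D)v$, with $r$ small. This is injective in $v$ and independent of $r$. From $t^DK(tc)=K(c)t^D$ we get
\[
A(c)v=t^{-\mu}\rho(t^D)A(tc)v\qquad(0<t<1).
\]
For small $t$ we may take $r=\frac12$ in the definition of $A(tc)$, so $\|A(tc)v\|\leq2^\mu\|v\|$. Letting $t\to0$ shows that $A(c)v$ has no component of weight above $\mu$. Hence $A(c)$ preserves $\mathcal L_\mu$, and $A(tc)=A(c)$ for all $t>0$. The relation $K(c)r^DK(rc)r^D=K(2c)(r^2)^D$ now gives $A(c)^2=A(c)$. By injectivity, $A(c)=1$.

Write $s=T_xK(c)\lambda^DQ$ with $x=s(0)$. Then
\[
st^D=(T_xr^D)\,\bigl(K(rc)(\lambda t/r)^D\bigr)\,Q .
\]
The first two factors lie in $\fS^\circ$ if we take $r$ small and then $t$ small. Applying both sides to $v$ proves (1).

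(2) We have $(T_zr^D)^\#=r^DK(z)$. So (1) gives $\langle v,v(z)\rangle=\|v\|^2$ for all $z\in\bD$. The map $s=r^DK(xe)T_{ye}r^D$ has the scalar derivative $r^2(1-xy)^{-2}$ at $0$. Therefore
\[
\langle v(xe),v(ye)\rangle=r^{-2\mu}\langle v,\rho(s)v\rangle=(1-xy)^{-2\mu}\|v\|^2 .
\]

(3) By (2), the vectors $v(xe)$ have the same inner products as the values at real $x$ of the map
\[
x\mapsto\|v\|\bigl(x^m\sqrt{(2\mu)_m/m!}\bigr)_{m\geq0}\in\ell^2 .
\]
This map is holomorphic for $|x|<1$.
\end{proof}

\begin{cor}\label{cor_zero}
Let $\pr_0$ be the orthogonal projection onto $H_0$. Then $\rho(s)\pr_0=\pr_0=\pr_0\rho(s)$ for all $s\in\fS$.
\end{cor}

\begin{proof}
Let $0\neq v\in H_0$ and take $\mathcal L=H$. Lemma~\ref{lem_lowest}\,(2) gives $v(x)=v$ for all $x$. By (1), $\rho(h)v=\rho(hr^D)v\in H_0$ for $h\in\fG$. So $H_0$ is a finite-dimensional unitary representation of $\fG\cong\SO^+(d,1)$, and hence is trivial.

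By \eqref{eq_polar}, the first identity holds on $\fS^\circ$, and the second follows by taking adjoints. For general $s$, apply this to $sr^D$ and let $r\to1$.
\end{proof}

\subsection{The value on the sphere}

\begin{prop}\label{prop_liouville}
Let $g_+,g_-,b\in G$ and $B_\pm=g_\pm\bD$. Assume that $B_+\cup B_-=S^d$ and $b\overline\bD\subset B_+\cap B_-$. If $\xi_\pm\in H$ satisfy
\[
\rho(g_+^{-1}b)^*\xi_+=\rho(g_-^{-1}b)^*\xi_-,
\]
then $\xi_+=\xi_-\in H_0$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor_zero}, $\pr_0\xi_+=\pr_0\xi_-$. Subtracting this vector, we may assume that $\xi_\pm\perp H_0$. Translating by $G$, we may assume that $B_+=\{|x|<R\}$ and $B_-=\{|x|>1/R\}\cup\{\infty\}$ with $R>1$.

For $g\in G$ with $g\bD\subset B_\pm$, put $\xi_g^\pm=\rho(g_\pm^{-1}g)^*\xi_\pm$. Then $\xi^\pm_{gs}=\rho(s)^*\xi^\pm_g$ for $s\in\fS$. Let $g\bD\subset B_+\cap B_-$ and $s\in\fS^\circ$. Since $\rho(s)^*$ is injective, $\xi^+$ and $\xi^-$ agree at $g$ if and only if they agree at $gs$. They agree at $b$, and any two balls in the connected set $B_+\cap B_-$ are joined by a chain of overlapping balls. So they agree wherever both are defined, and we write $\xi_g$ for either.

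Let $\mathcal L$ be the closed span of all the $\xi_g$. It is stable under $\fS^\circ$ and orthogonal to $H_0$. Suppose that $\mathcal L\neq0$, and let $\mu>0$ be its lowest weight. Fix $v\in\mathcal L_\mu$ and a unit vector $e$. The involution $\iota(z)=(z-2(z,e)e)/|z|^2$ lies in $G$ and exchanges $B_+$ and $B_-$. By Lemma~\ref{lem_lowest}\,(3), the functions
\[
F(x)=R^{-\mu}\langle\xi_{R^D},v(xe/R)\rangle,\qquad\tilde F(x)=R^{-\mu}\langle\xi_{\iota R^D},v(xe/R)\rangle
\]
extend holomorphically to $|x|<R$.

Let $1/R<x<R$ and $g=T_{xe}r^D$ with $r$ small. The map $\iota g$ sends $0$ to $-e/x$, with scalar derivative $rx^{-2}$. Computing $\langle\xi_g,v\rangle$ from $B_+$ and from $B_-$ with Lemma~\ref{lem_lowest}\,(1) gives
\[
F(x)=x^{-2\mu}\tilde F(-1/x).
\]
By analytic continuation, $|F(z)|=|z|^{-2\mu}|\tilde F(-1/z)|$ on the complex annulus $1/R<|z|<R$. Let $m(t)$ and $\tilde m(t)$ be the maxima of $|F|$ and $|\tilde F|$ on $|z|=t$. For $1<t<R$, the maximum principle gives
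\[
m(1)\leq m(t)=t^{-2\mu}\tilde m(1/t)\leq t^{-2\mu}\tilde m(1)=t^{-2\mu}m(1).
\]
Since $\mu>0$, we conclude that $F=0$.

This holds for all $e$ and all $v\in\mathcal L_\mu$. Lemma~\ref{lem_lowest}\,(1) then gives $\langle\xi_g,v\rangle=r^{-\mu}\langle\xi_{gr^D},v\rangle=0$ whenever $g\bD\subset B_+$. By symmetry, the same holds whenever $g\bD\subset B_-$. Thus $\mathcal L_\mu\perp\mathcal L$, which is absurd. Hence $\mathcal L=0$, and $\xi_\pm=0$.
\end{proof}

\begin{thm}\label{thm_sphere}
Let $d\geq2$, and let $V$ be a $\CE$-algebra with a Hilbert space filtration satisfying (U) and (D). Then $\Lan_V(S^d)\cong V_0$ in $\Ind$, and $G$ acts trivially on it. In particular, every continuous state on $S^d$ is conformally invariant.
\end{thm}

\begin{proof}
Given $g_+\in G$, choose $g_-$ and $b$ as in Proposition~\ref{prop_liouville}, and put $s_\pm=g_\pm^{-1}b$. The pushout in $\Hilb$ of the two maps $\rho(s_\pm):H^k\to H^k$ is the orthogonal complement of the image of $(\rho(s_+),-\rho(s_-))$ in $H^k\oplus H^k$. By Proposition~\ref{prop_liouville} and Corollary~\ref{cor_zero}, this pushout is $H^k_0$, and both structure maps are $\pr_0$.

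The embedding $\Hilb\to\Ind$ preserves finite colimits \cite[Section 6.1]{KS}. We have $\kappa_{g_+}\rho(s_+)=\kappa_b=\kappa_{g_-}\rho(s_-)$. So $\kappa_{g_+}$ factors through $\pr_0$ on each $H^k$. Therefore
\[
\kappa_g=j_g\circ\pr_0\quad(g\in G),\qquad\text{where }j_g=\kappa_g|_{V_0}.
\]
By Corollary~\ref{cor_zero}, $j_{gs}=j_g$ for $s\in\fS$. Any two balls in $S^d$ are linked by a chain of inclusions, so $j=j_g$ does not depend on $g$.

We construct an inverse of $j$. Let $f$ be an embedding of $n$ closed disks into $S^d$. The complement $O$ of its image is open, nonempty and connected. Choose a closed round ball in $O$, and choose $g\in G$ such that $g\bD$ is the complement of this ball. Then $g^{-1}f\in\CE(n)$, and we put
\[
\pi_f=\pr_0\circ\rho_{g^{-1}f}.
\]
By Corollary~\ref{cor_zero}, $\pi_f$ does not depend on $g$ for a given ball, and it does not change when the ball shrinks. As $O$ is connected, $\pi_f$ is independent of all choices.

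A ball that is suitable for $f$ is also suitable for $f\circ\phi$. So the $\pi_f$ are compatible, and they define $\pi:\Lan_V(S^d)\to V_0$. We have $\pi j=\mathrm{id}$ and
\[
j\pi\kappa_f=j\circ\pr_0\circ\rho_{g^{-1}f}=\kappa_g\circ\rho_{g^{-1}f}=\kappa_f .
\]
Hence $j$ is an isomorphism. An element $h\in G$ sends $j_g$ to $j_{hg}=j_g$, so it acts trivially.
\end{proof}

\subsection{The free scalar field on closed manifolds}

Let $d\geq3$, $\Delta=\dn$ and $V=V^\Delta$. Let $M$ be a closed, connected, oriented, conformally flat manifold with conformal Laplacian $L_M$. For a conformal chart $f$, we have $L_Mu=0$ on its image if and only if $\Omega_f^\Delta\cdot u\circ f$ is harmonic. Write $\boldsymbol\delta_y$ for the Dirac measure at $y$, and define $c_d>0$ by $-\nabla^2|x|^{-2\Delta}=c_d\boldsymbol\delta_0$.

\begin{thm}\label{thm_closed}
The space $\Hom_{\Ind}(\Lan_V(M),\C)$ is one-dimensional if $\ker L_M=0$, and it is zero otherwise.
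\end{thm}

\begin{proof}
\emph{Existence.} Assume that $\ker L_M=0$. Let $\mathcal G$ be the symmetric Green function with $L_M\mathcal G(\cdot,y)=c_d\boldsymbol\delta_y$. For an embedding $f=(f_1,\dots,f_n)$ put
\[
A^f_{ij}(x,y)=\Omega_{f_i}(x)^\Delta\Omega_{f_j}(y)^\Delta\mathcal G(f_ix,f_jy)-\delta_{ij}|x-y|^{-2\Delta}.
\]
By conformal covariance, this is harmonic in each variable on a neighbourhood of $\overline\bD\times\overline\bD$. So its expansion in harmonic polynomials decays exponentially. On harmonic polynomials of degree $N$, the squared norm of $\Hf$ is $\frac{2N+d-2}{d-2}$ times that of $L^2(S^{d-1})$ \cite[Proposition 2.5]{Mo1}. Hence $A_{ij}^f\in\Hf\hat\otimes\Hf$, and $A^f$ is a self-adjoint Hilbert--Schmidt operator on $\Hf^n$.

Define $\chi_f(e(v))=e^{(v,A^fv)/2}$ as a power series in $v$. This functional is bounded in each degree. Evaluating on the $E_x$ and using \eqref{eq_dist} and \eqref{eq_wick}, we get
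\[
A^{f\circ(\phi_1,\dots,\phi_n)}=P'^*A^fP'+\bigoplus_iC_{\phi_i},\qquad P'=\bigoplus_iP_{\phi_i}.
\]
By \eqref{eq_gauss}, $\chi$ is a continuous state. It satisfies $\chi_\emptyset=1$.

\emph{Correlation functions.} Now let $M$ be arbitrary, and let $\chi$ be a continuous state. For distinct points $x_1,\dots,x_m\in M$ put
\[
u_m(x_1,\dots,x_m)=\chi_f(E_0,\dots,E_0)\prod_i\Omega_{f_i}(0)^{-\Delta},\qquad f_i(0)=x_i .
\]
This is symmetric. It is independent of $f$, since by Liouville's theorem small disks with the same centre differ by M\"obius maps fixing $0$.

The $u_m$ determine $\chi$. Indeed, consider the product of $p$ copies of $E_0$ placed at distinct points $y_1,\dots,y_p\in\bD$. Its component of top degree is a nonzero multiple of the symmetrization of $E_{y_1}\otimes\cdots\otimes E_{y_p}$. These components are total in $\Sym^p\Hf_\C$. By induction, such products with $p\leq k$ are total in $H^k$. The values of $\chi_f$ on them are multiples of values of the $u_m$.

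Fix $x_2,\dots,x_m$. Away from these points, $u_m(\cdot,x_2,\dots,x_m)$ is given in a chart, up to the conformal factor, by a bounded functional applied to $E_x$. It is therefore annihilated by $L_M$. In a chart centred at $x_j$ we use
\[
\rho_{(T_xr^D,\,r^D)}(E_0,E_0)=r^{2\Delta}\Bigl(|x|^{-2\Delta}\va+\tfrac1{\sqrt2}(E_x\otimes E_0+E_0\otimes E_x)\Bigr).
\]
The second term contributes a function that is harmonic also at $x=0$. We obtain the Schwinger--Dyson equation
\begin{equation}\label{eq_SD}
L_M\,u_m(\cdot,x_2,\dots,x_m)=c_d\sum_{j=2}^mu_{m-2}(x_2,\dots,\widehat{x_j},\dots,x_m)\,\boldsymbol\delta_{x_j}.
\end{equation}
If $\ker L_M=0$, then \eqref{eq_SD} determines all the $u_m$ from $u_0=\chi_\emptyset$. This proves the first case.

\emph{Vanishing.} Let $0\neq h\in\ker L_M$. Since $h$ is harmonic in charts and $M$ is connected, the set $M'=\{h\neq0\}$ is dense. Fix $l\geq0$. For a subset $X\subset M'$ with $l$ elements, put $c(X)=u_l(X)/\prod_{x\in X}h(x)$. Pairing \eqref{eq_SD} for $m=l+2$ with $h$ gives
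\[
(Uc)(Y):=\sum_{y\in Y}c(Y\setminus\{y\})=0\qquad\text{for all }Y\subset M'\text{ with }|Y|=l+1 .
\]
On functions of the $l$-element subsets of a set with $2l+1$ elements, the raising operator $U$ satisfies $U^*U-UU^*=1$. So $U$ is injective there, and $c=0$. Each $u_l$ is separately continuous, so $u_l=0$ everywhere. Hence $\chi=0$.
\end{proof}

Let $n\geq2$ and $\phi\in\CE(n)$ with all $g_i\in\fS^\circ$. Let $M_\phi$ be the quotient of the domain of discontinuity of $\Gamma_\phi$ by its orientation-preserving subgroup. This is the double of $\overline\bD\setminus\bigcup_{i\geq1}B_i$, and it is diffeomorphic to the connected sum of $n$ copies of $S^1\times S^{d-1}$. By Nayatani's theorem \cite{Na}, its conformal class contains a metric of positive scalar curvature if $\delta(\phi)<\dn$, and a scalar-flat metric if $\delta(\phi)=\dn$.

\begin{cor}\label{cor_jump}
The free scalar field has a one-dimensional space of continuous states on $M_\phi$ if $\delta(\phi)<\dn$, and no nonzero continuous state if $\delta(\phi)=\dn$. For suitable $n$, both cases occur on the same smooth manifold.
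\end{cor}

\begin{proof}
In the first case $L_M$ is positive, and in the second it has a kernel. So Theorem~\ref{thm_closed} gives the first assertion.

Take a configuration $\phi$ without tangencies and with $\delta(\phi)>\frac d2$, as in the proof of Theorem~\ref{thm_hilb}. Let $\phi_t=(g_1t^D,\dots,g_nt^D)$ for $0<t\leq1$. Then $S_{\phi_t}=D_tS_\phi D_t$, where $D_t=1\oplus\rho(t^D)^{\oplus n}$. As $S_\phi$ is compact, $\|S_{\phi_t}\|$ is continuous in $t$. It exceeds $1$ at $t=1$ and tends to $0$ as $t\to0$. So it takes the value $1$ and also values below $1$. By Propositions~\ref{prop_norm} and \ref{prop_pressure}, these correspond to $\delta(\phi_t)=\dn$ and $\delta(\phi_t)<\dn$.
\end{proof}

\end{document}
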